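\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\ham}{\operatorname{ham}}
\newcommand{\bxi}{\boldsymbol\xi}

\begin{document}

\title[Density thresholds for tight Hamilton cycles]{Sharp density thresholds for tight Hamilton cycles in quasirandom $k$-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

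\begin{abstract}
We ask how dense a quasirandom $k$-uniform hypergraph on $n$ vertices with minimum vertex degree $\Omega(n^{k-1})$ must be in order to contain a tight Hamilton cycle. For $k=3$, Ara\'ujo, Piga, and Schacht showed that the threshold is $1/4$ under a localised codegree condition. That condition has a weakest and a strongest extension to larger $k$. For the strongest one we prove that the threshold is $2^{1-k}$ for every $k$, as they suggested. For the weakest one, which asks that most $(k-1)$-sets have density at least $d$ into any given large vertex set, we prove that the threshold is
\[
2^{-(k-1)/(k-2)}
\]
for $k=4$ and for all sufficiently large $k$, and we give close bounds for the remaining $k$. The extremal hypergraph comes from the independent sets of a random graph. The matching upper bound combines hypergraph limits with an isoperimetric inequality for product spaces.
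\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Dirac~\cite{Dirac}, minimum degree $n/2$ forces a Hamilton cycle in a graph on $n\ge 3$ vertices. If the edges of a dense graph are spread evenly, then any linear minimum degree is enough. In hypergraphs an even distribution may help only above a critical density, and the aim of this paper is to find that density.

Throughout, $k\ge3$ and $H=(V,E)$ is a $k$-uniform hypergraph, or \emph{$k$-graph}, on $n$ vertices. An \emph{ordered edge} is a tuple in $V^k$ whose entries form an edge. A sequence of vertices is a \emph{tight walk} if any $k$ consecutive vertices form an edge, and a \emph{tight path} if in addition no vertex is repeated. Its \emph{ends} are its first and its last $(k-1)$-tuple. A \emph{tight Hamilton cycle} is a cyclic ordering of $V$ in which any $k$ consecutive vertices form an edge. We write $\delta_1(H)$ for the least number of edges containing a vertex, and we abbreviate $S\cup\{v\}$ and $S\setminus\{v\}$ to $S+v$ and $S-v$.

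Without any assumption on the distribution of the edges, the minimum codegree threshold for tight Hamilton cycles is asymptotically $n/2$, by a theorem of R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS}. For $k=3$ the vertex degree threshold was found in~\cite{RRRSS}. The assumptions we add are the one-sided forms of the quasirandomness notions of~\cite{ACHPS,Towsner}.

\begin{dfn}
Let $\cQ$ be a family of subsets of $[k]$. We call $H$ \emph{$(\rho,d,\cQ)$-dense} if for every choice of sets $G_Q\subseteq V^Q$, $Q\in\cQ$, the set
\[
\cK=\{\vec v\in V^k\colon \vec v|_Q\in G_Q\text{ for all }Q\in\cQ\}
\]
contains at least $d|\cK|-\rho n^k$ ordered edges.

Let $\ham(\cQ)$ be the infimum of all $d\in[0,1]$ with the following property. For every $\eps>0$ there is $\rho>0$ such that every sufficiently large $(\rho,d+\eps,\cQ)$-dense $k$-graph with $\delta_1(H)\ge\eps n^{k-1}$ has a tight Hamilton cycle.
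\end{dfn}

Permuting $[k]$, or adding to $\cQ$ a subset of one of its members, does not change the notion.

Lenz, Mubayi, and Mycroft~\cite{LMM} started this line of research with loose cycles, for which any positive density with respect to singletons suffices. Han, Shu, and Wang~\cite{HSW} treated cycles with larger overlaps. For tight cycles in $3$-graphs, a theorem of Aigner-Horev and Levy~\cite{AHL} was strengthened in~\cite{APS,GH} to $\ham(\{\{1,2\},\{1,3\}\})=0$. The main result of Ara\'ujo, Piga, and Schacht~\cite{APS} is
\[
\ham\big(\{\{1\},\{2,3\}\}\big)=1/4\,.
\]
More recently, Chen, Han, and Liu~\cite{CHL}, Lin, Wang, and Zhou~\cite{LWZ}, and Shu~\cite{Shu} found sharp degree conditions for $3$-graphs that are dense with respect to singletons. We know of no earlier result that determines a value of $\ham(\cQ)$ strictly between $0$ and $1$ for some $k\ge4$.

Among the families that cover $[k]$ and whose only member of size at least $k-1$ is $\{2,\dots,k\}$, the weakest and the strongest notion are given by
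\[
\cL_k=\big\{\{1\},\{2,\dots,k\}\big\}
\qquad\text{and}\qquad
\cM_k=[k]^{(k-2)}\cup\big\{\{2,\dots,k\}\big\}\,.
\]
They coincide for $k=3$. The first is the \emph{localised codegree condition}: for every large set $X$, almost all $(k-1)$-sets have at least about $d|X|$ neighbours in $X$. The second was proposed in~\cite[Section~8.2]{APS}. One construction gives lower bounds for both.

\begin{example}\label{ex}
Let $2\le j\le k-1$ and $0<p<1$, and let $G$ be the random $j$-graph on $n-2$ vertices with edge probability $p$. Colour a $(k-1)$-set blue if it is independent in $G$, and red otherwise. Let the edges of $H$ be the $k$-sets whose $(k-1)$-subsets all have the same colour. Add one vertex whose link consists of the blue sets and one whose link consists of the red sets. Now every edge has a colour, and edges sharing $k-1$ vertices have the same colour. So no tight cycle contains both new vertices.

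Fix a $(k-1)$-set $S$, expose $G[S]$, and consider the probability that $S+v$ is an edge. For $j=k-1$ and $p=1/2$ it is $2^{1-k}$, and we recover the construction from~\cite{APS}. Now let $j=2$ and $(1-p)^{k-2}=1/2$. If $S$ is blue, the probability is $(1-p)^{k-1}$. If $S$ contains an edge $ab$ of $G$, it suffices that $v$ has a neighbour in $S-a$ and a neighbour in $S-b$. This has probability
\[
1-2(1-p)^{k-2}+(1-p)^{k-1}=(1-p)^{k-1}=2^{-(k-1)/(k-2)}\,.
\]
It follows (see Lemma~\ref{lem:ex}) that $\ham(\cM_k)\ge2^{1-k}$ and $\ham(\cL_k)\ge2^{-(k-1)/(k-2)}$.
\end{example}

Ara\'ujo, Piga, and Schacht suggested that the first of these bounds is sharp for every $k$. We confirm this.

\begin{theorem}\label{thm:M}
For every $k\ge3$ we have $\ham(\cM_k)=2^{1-k}$.
\end{theorem}

Our main result concerns the localised codegree condition itself. Here the constant $1/4$ starts a sequence that increases to $1/2$.

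\begin{theorem}\label{thm:L}
For every $k\ge3$ we have
\[
2^{-(k-1)/(k-2)}\le\ham(\cL_k)\le\frac12-\frac1{4(k-2)}\,.
\]
The lower bound holds with equality for $k\in\{3,4\}$ and for all sufficiently large $k$.
\end{theorem}

We expect equality for every $k$, but we have not proved it for the finitely many remaining values. The two theorems show where every notion that covers $[k]$ stands.

\begin{cor}\label{cor}
Let $\cQ$ be a family of proper subsets of $[k]$ with union $[k]$, and let $s$ be the number of its members of size $k-1$. If $s=0$, then $\ham(\cQ)=1$. If $s=1$, then $2^{1-k}\le\ham(\cQ)\le\ham(\cL_k)<1/2$. If $s\ge2$, then $\ham(\cQ)=0$.
\end{cor}

The cases $s=0$ and $s\ge2$ were essentially noted in the concluding remarks of~\cite{APS}.

In Section~\ref{sec:abs} we use the absorption method to reduce all upper bounds to a connectivity statement. Section~\ref{sec:pre} contains preliminaries and passes to hypergraph limits. The three lemmata of the absorption method are proved in Sections~\ref{sec:cover}--\ref{sec:path}, where the proof of Theorem~\ref{thm:M} is also completed. Most of the new work is in Section~\ref{sec:L}, which establishes connectivity under the localised codegree condition. Section~\ref{sec:end} lists open problems.

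\section{Absorption Method}\label{sec:abs}

A \emph{face} is a word of length $k$ over $V\cup\{*\}$ with exactly one $*$. The $k$ faces of a tuple in $V^k$ arise by replacing one entry by $*$.

\begin{dfn}
The pair $(d,\cQ)$ is \emph{inseparable} if for every $\eta>0$ there are $\zeta,\rho>0$ such that the following holds in every sufficiently large $(\rho,d,\cQ)$-dense $k$-graph. Whenever the faces are coloured red and blue, with at least $\eta n^{k-1}$ faces of each colour, at least $\zeta n^k$ ordered edges have faces of both colours.
\end{dfn}

Faces are ordered and remember the position of $*$. For this reason inseparability also excludes the obstructions that come from orientations and from divisibility.

\begin{prop}\label{prop}
The pair $(d,\cQ)$ is inseparable in each of the following cases:
\begin{enumerate}[label=\upshape(\roman*)]
\item $\cQ=\cM_k$ and $d>2^{1-k}$;
\item $\cQ$ has two members of size $k-1$ and $d>0$;
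\item $\cQ=\cL_k$, $k\ge4$, and $d>\frac12-\frac1{4(k-2)}$;
\item $\cQ=\cL_k$, $d>2^{-(k-1)/(k-2)}$, and $k=4$ or $k$ is sufficiently large.
\end{enumerate}
\end{prop}

In all four cases $(\rho,d,\cQ)$-density implies $(\rho,d,\cL_k)$-density. For the next three lemmata fix an inseparable pair $(d,\cQ)$ with this property and with $d>0$. We say \emph{$\rho$-dense} for $(\rho,d,\cQ)$-dense, and we take $n$ to be large in terms of all constants.

Let $H_\beta$ be the largest subhypergraph of $H$ in which every $(k-1)$-set lies in no edge or in at least $\beta n$ edges. It is obtained by repeatedly deleting all edges through a $(k-1)$-set of smaller degree, so $e(H_\beta)\ge e(H)-\beta n^k$. Note that $H_\beta$ grows as $\beta$ decreases. An ordered $(k-1)$-tuple is \emph{$\beta$-connectable} if it lies in an edge of $H_\beta$, and a tight path is $\beta$-connectable if both its ends are. We follow the scheme of~\cite{RRS} in the form used in~\cite{APS}.

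\begin{lemma}[Almost Covering Lemma]\label{lem:cover}
For every $\gamma>0$ there are $\beta,\rho>0$ such that, if $H$ is $\rho$-dense and $X\subseteq V$, then at most $1/\beta$ disjoint $\beta$-connectable tight paths in $X$ cover all but at most $\gamma^2n$ vertices of $X$.
\end{lemma}

\begin{lemma}[Absorbing Path Lemma]\label{lem:path}
For every $\eps>0$ there are $\beta,\gamma,\rho>0$ such that the following holds if $H$ is $\rho$-dense, $\delta_1(H)\ge\eps n^{k-1}$, and $R\subseteq V$ has size at most $2\gamma^2n$. There is a $\beta$-connectable tight path $A$ in $V\setminus R$ such that, for every $U\subseteq V\setminus V(A)$ with $|U|\le3\gamma^2n$ and $k\mid|U|$, some tight path with vertex set $V(A)\cup U$ has the same ends as $A$.
\end{lemma}

\begin{lemma}[Connecting Lemma]\label{lem:conn}
For every $\beta>0$ there are $\alpha,\rho>0$ and $L$ such that the following holds if $H$ is $\rho$-dense. For any disjoint $\beta$-connectable tuples $\vec x,\vec y$ and any integer $i$ there is $\ell\in[L]$ with $\ell\equiv i\pmod k$ such that $\vec x\vec w\vec y$ is a tight path for at least $\alpha n^\ell$ sequences $\vec w\in V^\ell$.
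\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:M} and~\ref{thm:L} and of Corollary~\ref{cor}]
The lower bounds come from Example~\ref{ex} and Lemma~\ref{lem:ex}. For the case $s=0$ of the corollary take $j=k-1$ and $p$ close to $1$. The case $s=1$ follows from the two theorems, since then, up to a permutation of $[k]$, $\cM_k$-density implies $\cQ$-density and $\cQ$-density implies $\cL_k$-density. For $k=3$ the two theorems coincide. By Proposition~\ref{prop} it remains to show that $\ham(\cQ)\le d$ for the pair $(d,\cQ)$ fixed above.

Given $\eps$, take $\gamma$ from Lemma~\ref{lem:path}. Let $\beta$ be the smaller of the constants from Lemmata~\ref{lem:path} and~\ref{lem:cover}, take $\alpha$ and $L$ from Lemma~\ref{lem:conn}, and let $\rho$ be small enough for all three. Let $H$ be $\rho$-dense with $\delta_1(H)\ge\eps n^{k-1}$.

Put each vertex into a set $R$ independently with probability $\gamma^2$. For given $\vec x,\vec y,i$ as in Lemma~\ref{lem:conn}, one vertex affects the number of sequences $\vec w$ inside $R$ by at most $\ell n^{\ell-1}$. By Azuma's inequality and a union bound we can fix $R$ such that $|R|\le2\gamma^2n$ and this number is always at least $\gamma^{2\ell}\alpha n^\ell/2$.

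Take the path $A$ from Lemma~\ref{lem:path} and apply Lemma~\ref{lem:cover} to $V\setminus(R\cup V(A))$. This gives a bounded number of $\beta$-connectable paths, including $A$. We join them one after another into a tight cycle by disjoint sequences from $R$, which is possible because a bounded number of vertices meets only $O(n^{\ell-1})$ sequences. For the last connection we choose $i$ so that the number of uncovered vertices becomes divisible by $k$. There are at most $3\gamma^2n$ of them, so $A$ absorbs them.
\end{proof}

\section{Preliminary results and basic definitions}\label{sec:pre}

We use the counting version of a theorem of Erd\H os~\cite{Erdos}.

\begin{lemma}\label{lem:erdos}
For all $c>0$ and $r,t\in\mathbb N$ there is $c'>0$ such that the following holds for large $n$. If $\mathcal S\subseteq V^r$ has size at least $cn^r$, then there are at least $c'n^{rt}$ arrays $(v_{ij})_{i\in[r],j\in[t]}$ of distinct vertices with $(v_{1j_1},\dots,v_{rj_r})\in\mathcal S$ for all $j_1,\dots,j_r\in[t]$.\qed
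\end{lemma}

Next we check the properties of Example~\ref{ex}. Let $d_0$ be the probability that a given $k$-set of vertices of $G$ is an edge of $H$. Let $d_1$ be the minimum, over all outcomes of $G[S]$, of the conditional probability that $S+v$ is an edge.

\begin{lemma}\label{lem:ex}
Let $\cQ$ consist of the subsets of $[k]$ of size less than $j$, and let $\rho>0$. With high probability the $k$-graph $H$ from Example~\ref{ex} is $(\rho,d_0,\cQ)$-dense, is $(\rho,d_1,\cQ\cup\{\{2,\dots,k\}\})$-dense, and has $\delta_1(H)=\Omega(n^{k-1})$.
\end{lemma}

\begin{proof}
We ignore the $O(n^{k-1})$ tuples that contain a new vertex or a repeated vertex. Fix the sets $G_Q$ for $Q\in\cQ$, and with them $\cK$. There are $2^{O(n^{j-1})}$ choices. Let $Y$ be the number of ordered edges in $\cK$, so that $\EE Y=d_0|\cK|$, and let
\[
Z=\sum_{S\in V^{k-1}}\Big|\sum_{v\colon(v,S)\in\cK}\big(\mathbf 1[S+v\in E]-\PP(S+v\in E\mid G[S])\big)\Big|\,.
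\]
Given $G[S]$, the terms of the inner sum are independent, so $\EE Z\le n^{k-1/2}$. One $j$-set affects $Y$ and $Z$ by $O(n^{k-j})$. By Azuma's inequality, deviations of $\rho n^k/4$ have probability $\exp(-\Omega(n^j))$, which permits the union bound. The bound on $Y$ gives the first assertion. The bound on $Z$ gives the second, simultaneously for all choices of $G_{\{2,\dots,k\}}$. Finally, each degree has expectation $\Omega(n^{k-1})$ and, again by Azuma's inequality, falls below half of it with probability $\exp(-\Omega(n^{j-1}))$.
\end{proof}

We shall prove Proposition~\ref{prop} in the limit. Take a sufficiently large finite set of ``vertices'' containing $[k]$, and give every nonempty set $A$ of vertices an independent \emph{label} $\xi_A$, uniform in $[0,1]$. Write $\bxi(W)=(\xi_A)_{\varnothing\ne A\subseteq W}$. We say that $\xi_A$ \emph{involves} the elements of $A$. A measurable set $\mathcal E\subseteq[0,1]^{2^k-1}$ that is invariant under permutations of $[k]$ defines a random $k$-graph, in which $K$ is an edge if $\bxi(K)\in\mathcal E$. A \emph{face colouring} consists of $k$ measurable functions, one for each position of $*$. Each of them determines the colour, red or blue, of a face from the labels of the subsets of its $k-1$ vertices, indexed by their positions.

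\begin{dfn}
A \emph{$(d,\cQ)$-separation} is such a set $\mathcal E$ together with a face colouring for which
\begin{enumerate}[label=\upshape(S\arabic*)]
\item $\PP\big([k]\text{ is an edge}\mid\bxi(Q),\,Q\in\cQ\big)\ge d$ almost surely;
\item almost surely, all faces of an ordered edge have the same colour;
\item both colours occur with positive probability.
\end{enumerate}
\end{dfn}

Since $\mathcal E$ is invariant, (S1) also holds for every permuted copy of $\cQ$. We shall often use the following consequence of Fubini's theorem. If a function of the labels, up to null sets, does not depend on any one of several groups of labels, then it does not depend on their union.

\begin{lemma}\label{lem:limit}
If $(d,\cQ)$ is not inseparable, then a $(d,\cQ)$-separation exists.
\end{lemma}

\begin{proof}
For some $\eta>0$ there are $(o(1),d,\cQ)$-dense $k$-graphs of increasing order, with face colourings that use each colour at least $\eta n^{k-1}$ times and in which only $o(n^k)$ ordered edges see both colours. Let $\mathbf V$ be an ultraproduct of the vertex sets, and equip $\mathbf V^k$ with the Loeb measure. For $Q\subseteq[k]$ let $\sigma_Q$ be the $\sigma$-algebra of measurable sets that come from $\mathbf V^Q$. Up to a null set, each of them is an ultraproduct of sets defined by the coordinates in $Q$. The ordered edges give a symmetric set $\mathbf E\subseteq\mathbf V^k$, and the blue faces with $*$ in position $i$ give a set $\mathbf F_i\in\sigma_{[k]-i}$.

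We apply the Euclidean correspondence principle of Elek and Szegedy~\cite{ES}. For finitely many measurable subsets of $\mathbf V^k$ it provides a measure preserving map $\varphi=(\varphi_A)\colon\mathbf V^k\to[0,1]^{2^k-1}$ with the following properties. It commutes with the permutations of $[k]$. Each $\varphi_A$ is $\sigma_A$-measurable and independent of $\bigvee_{B\subsetneq A}\sigma_B$. Each of the given sets is, up to a null set, the preimage of a measurable set.

In particular, $\mathbf E$ corresponds to an invariant set $\mathcal E$. By Fubini's theorem, $\varphi_A$ is even independent of $\bigvee_{B\not\supseteq A}\sigma_B$. Going through the sets $A\ni i$ in order of size, we see that these $\varphi_A$ are jointly independent of $\sigma_{[k]-i}$. Hence $\mathbf F_i$ is determined by the $\varphi_A$ with $i\notin A$, and we obtain a face colouring that satisfies (S2) and (S3).

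An event determined by $\bxi(Q)$ pulls back to $\sigma_Q$. So the density assumption gives $\PP(\mathcal E\cap C)\ge d\,\PP(C)$ for every intersection $C$ of such events with $Q\in\cQ$. These intersections include all boxes in the labels on which (S1) conditions, and (S1) follows.
\end{proof}

\section{Almost covering}\label{sec:cover}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Let $\rho=d\gamma^{2k}/2$ and $\beta=\rho/(2k!)$. Take a maximal collection of disjoint $\beta$-connectable tight paths in $X$ with at least $\beta n$ vertices each. Suppose the uncovered set $X'\subseteq X$ has size at least $\gamma^2n$. By $\cL_k$-density it spans at least $2\beta n^k$ edges. Hence $H[X']$ has a nonempty subhypergraph in which all positive degrees of $(k-1)$-sets are at least $\beta n$. This subhypergraph lies in $H_\beta$, and a longest tight path in it has at least $\beta n$ vertices. This contradicts maximality.
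\end{proof}

\section{Connecting Lemma}\label{sec:conn}

We first derive the Connecting Lemma from inseparability, beginning with a version for large sets of ordered edges. Then we prove the first two cases of Proposition~\ref{prop}.

\begin{lemma}\label{lem:sets}
For every $\eta>0$ there are $\alpha',\rho>0$ and $L'$ such that the following holds if $H$ is $\rho$-dense. If $A$ and $B$ are sets of at least $\eta n^k$ ordered edges, then for some $m\in[L']$ there are at least $\alpha'n^{km}$ tight paths on $km$ vertices that start with a member of $A$ and end with a member of $B$.
\end{lemma}

\begin{proof}
Apply inseparability with $\eta/2$ to obtain $\rho$ and $\zeta\le\eta$, and set $\theta=\zeta/(2k)$. Let $A_0=A$. Given $A_j$, let $F_j$ be the set of faces that belong to at least $\theta n$ members of $A_j$. Let $A_{j+1}$ consist of $A_j$ and all ordered edges with a face in $F_j$.

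At most $k\theta n^k=\zeta n^k/2$ members of $A_j$ have a face outside $F_j$. In particular, $|F_j|\ge\eta n^{k-1}/2$. Suppose $|B\setminus A_{j+1}|\ge\eta n^k/2$. Then at least $\eta n^{k-1}/2$ faces lie outside $F_j$, so at least $\zeta n^k$ ordered edges have faces both inside and outside $F_j$. All of them are in $A_{j+1}$, whence $|A_{j+1}|\ge|A_j|+\zeta n^k/2$. Consequently, $|B\cap A_j|\ge\eta n^k/2$ for some $j\le1+2/\zeta$.

A \emph{chain} of length $h$ consists of ordered edges $e_0\in A,e_1,\dots,e_h$ and positions $i_1,\dots,i_h$ such that $e_{s-1}$ and $e_s$ agree outside position $i_s$. Give such a chain the weight $n^{-h}$. By induction on $j$, the chains of length at most $j$ that end in a given $e\in A_j$ have total weight at least $\theta^j$. So for some $h\le1+2/\zeta$ and some fixed $i_1,\dots,i_h$ there are at least $cn^{k+h}$ chains ending in $B$, where $c=c(\eta,\zeta)>0$.

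Each of these chains is described by $k+h$ vertices. Apply Lemma~\ref{lem:erdos} with $t=h+1$ to these descriptions. From each resulting array form $e_0',\dots,e_h'$, where $e_s'$ uses copy number $s+1$ of each vertex of $e_s$. Any $k$ consecutive vertices of $e'_{s-1}e'_s$ are copies of the vertices of $e_{s-1}$ or of those of $e_s$. Hence $e_0'\cdots e_h'$ is a tight path with $e_0'\in A$ and $e_h'\in B$. A path arises from at most $n^{h(h+1)}$ arrays, so we obtain at least $c'n^{k(h+1)}$ paths.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conn}]
We may assume $0\le i<k$, and we apply Lemma~\ref{lem:sets} with $\eta=\beta^k$. There are at least $(\beta n)^i$ ways to extend $\vec x$ by $i$ vertices to a tight walk $\vec x\vec u$ in $H_\beta$. For each of them, let $A$ be the set of all $e\in V^k$ for which $\vec x\vec ue$ is a tight walk in $H_\beta$. Let $B$ be the set of all $e$ for which $e\vec y$ is such a walk. Both sets contain at least $\eta n^k$ ordered edges, so Lemma~\ref{lem:sets} yields some $m$. One value of $m$ occurs for at least a $1/L'$ proportion of the choices of $\vec u$. With $\ell=i+km$ we obtain at least $\beta^k\alpha'n^\ell/L'$ tight walks $\vec x\vec w\vec y$, and only $O(n^{\ell-1})$ of them repeat a vertex.
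\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}\,(i) and (ii)]
By Lemma~\ref{lem:limit} it suffices to rule out a $(d,\cQ)$-separation. Suppose there is one, and let $\chi_i$ be the colour of the $i$-th face of $(1,\dots,k)$. We show that $\chi_1=\dots=\chi_k$ almost surely. As $\chi_i$ does not depend on the labels involving $i$, the common value is then constant, contrary to (S3).

In case (ii), the set $[k]$ is an edge with positive probability conditionally on $\bxi([k]-i)$ and $\bxi([k]-j)$, for any $i\ne j$. So (S2) gives $\chi_i=\chi_j$.

In case (i), condition on the labels of all sets of size at most $k-2$. Now $\chi_i$ depends only on $\xi_{[k]-i}$, so the $\chi_i$ are independent. Let $p_i$ be the probability that $\chi_i$ is blue. By (S1) and (S2),
\[
p_i>0\ \Longrightarrow\ \prod_{j\ne i}p_j\ge d
\qquad\text{and}\qquad
p_i<1\ \Longrightarrow\ \prod_{j\ne i}(1-p_j)\ge d\,.
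\]
The two products multiply to at most $4^{1-k}<d^2$, so every $p_i$ is $0$ or $1$. The same implications then show that all $p_i$ are equal.
\end{proof}

\section{Absorbing path}\label{sec:path}

The absorbers are the $k$-uniform version of those in~\cite{APS}, where the underlying ideas are credited to~\cite{RRRSS} and to Polcyn and Reiher. Let $T=(v_1,\dots,v_k)$ consist of distinct vertices. An \emph{absorber for $T$} is a tuple of $h=3k+k(2k-2)$ distinct vertices outside $T$, made up of $k$-tuples $\vec x$, $\vec y=(y_1,\dots,y_k)$, $\vec z$ and $(k-1)$-tuples $\vec a_i,\vec b_i$ for $i\in[k]$, such that all of
\[
\vec x\vec z,\qquad \vec a_iy_i\vec b_i,\qquad \vec x\vec y\vec z,\qquad \vec a_iv_i\vec b_i\qquad(i\in[k])
\]
are tight paths. The $k+1$ paths of the first two kinds are its \emph{pieces}. Replacing them by the paths of the last two kinds adds exactly the vertices of $T$ and preserves all ends.

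\begin{proof}[Proof of Lemma~\ref{lem:path}]
Fix $T$. The link of $v_i$ contains at least $\eps n^{k-1}$ ordered tuples. By $\cL_k$-density, at most $2\rho n/(d\eps)$ vertices $y$ form an edge with fewer than a $d/2$ proportion of them. For small $\rho$, at least $dn^k/2$ ordered edges avoid these exceptional vertices for all $i$. Lemma~\ref{lem:erdos} with $t=3$ gives $\Omega(n^{3k})$ choices for $\vec x,\vec y,\vec z$ without exceptional vertices. For each of them and each $i$, Lemma~\ref{lem:erdos} with $t=2$, applied to the common link of $v_i$ and $y_i$, gives $\Omega(n^{2k-2})$ choices for $\vec a_i,\vec b_i$. Hence $T$ has at least $2cn^h$ absorbers, where $c=c(k,d,\eps)>0$.

Choose $\beta$ small in terms of $c$, take $\alpha$ and $L$ from Lemma~\ref{lem:conn}, and then choose $\gamma$ and $\rho$ small in terms of all these constants. Call an absorber \emph{admissible} if it avoids $R$ and its pieces lie in $H_\beta$. Only $O_k(\beta+\gamma^2)n^h$ absorbers fail this, so every $T$ has at least $cn^h$ admissible absorbers.

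Select every member of $V^h$ independently with probability $\gamma n^{1-h}$. By the inequalities of Chernoff and Markov, with positive probability we select at most $2\gamma n$ tuples, at most $2h^2\gamma^2n$ intersecting pairs, and at least $c\gamma n/2$ admissible absorbers for every $T$. Discard all tuples in intersecting pairs and all tuples that are not admissible absorbers. Every $T$ keeps at least $3\gamma^2n$ absorbers.

Join the pieces of the remaining absorbers into one tight path $A$ by Lemma~\ref{lem:conn}. At each step we must avoid $O_k(L\gamma n)$ vertices, including those of $R$. They meet only $O_k(L^2\gamma n^\ell)<\alpha n^\ell$ sequences, so the step is possible. The path $A$ is $\beta$-connectable. Given $U$, split it into $k$-tuples and absorb each of them with an absorber of its own.
\end{proof}

\section{Proof of Proposition~\ref{prop} for localised codegree conditions}\label{sec:L}

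In this section we fix a $(d,\cL_k)$-separation with $k\ge4$ and $d>1/3$, and we bound $d$ from above. Both bounds in Proposition~\ref{prop}\,(iii) and (iv) lie strictly between $1/3$ and $1/2$, and we are free to decrease $d$. So we may assume that $\eps=1-2d$ is positive. Condition (S1) now reads
\begin{equation}\label{eq:loc}
\PP\big(S+v\text{ is an edge}\mid\bxi(S),\xi_v\big)\ge d
\end{equation}
for every $(k-1)$-set $S$ and every $v\notin S$. Statements about labels are understood almost surely.

We first show that the colour of a face does not depend on its ordering. Then we view the colour of $T+v$, for a $(k-2)$-set $T$, as a function of the labels that join $v$ to $T$. By~\eqref{eq:loc} this function is often far from constant, even when $\xi_v$ is fixed. Isoperimetry then forces the vertices of $T$ to have some influence on it. On the other hand, the links of the $(k-3)$-sets limit this influence when $d$ is close to $1/2$.

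\subsection{Removing the order}
Colourings of ordered tuples on which the symmetric group acts also appear in work of Sankar~\cite{Sankar} on Tur\'an densities of tight cycles. In our setting they turn out to be symmetric.

\begin{lemma}\label{lem:sym}
All orderings of $S\cup\{*\}$ have the same colour, for every $(k-1)$-set $S$.
\end{lemma}

\begin{proof}
By (S2) every ordering of an edge $K$ has a colour. For $u,v\in K$ write $u\sim v$ if swapping $u$ and $v$ changes the colour of no ordering of $K$. This is an equivalence relation. By~\eqref{eq:loc} it suffices to show that it has only one class.

\emph{There are at most two classes.} Condition on $\bxi(K)$ and take a new vertex $w$. For each $u\in K$, the set $K-u+w$ is an edge with probability at least $d>1/3$. So among any three vertices of $K$ there are two, $u$ and $v$, such that with positive probability both $K-u+w$ and $K-v+w$ are edges. In an ordering of $K$ replace $v$ by $w$, then $u$ by $v$, and then $w$ by $u$. In each step two ordered edges share a face. Hence $u\sim v$.

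\emph{Twisted sets.} Let $|T|=k-2$ and condition on $\bxi(T)$. For $u\notin T$ let $c(u)$ be the colouring of the orderings of $T\cup\{\circ,*\}$ obtained by substituting $u$ for the symbol $\circ$. For such a colouring $c$, let $\bar c$ arise by interchanging $\circ$ and $*$. If $T+u+v$ is an edge, then $c(v)=\overline{c(u)}$. So whenever $c(u)$ takes a value $c$ with positive probability, \eqref{eq:loc} gives
\begin{equation}\label{eq:twist}
\PP\big(c(v)=\bar c\mid\bxi(T),\xi_v\big)\ge d\,.
\end{equation}
Thus the values that occur are permuted by the bar, each has probability more than $1/3$, and there are at most two of them. Either each is fixed by the bar, or they are $c$ and $\bar c\ne c$. In the second case we call $T$ \emph{twisted}. This property depends only on $\bxi(T)$. In an edge $K$ we have $u\sim v$ if and only if $K-u-v$ is not twisted.

\emph{No set is twisted.} Suppose $T$ is twisted with values $c$ and $\bar c$, and let $w\in T$. In an edge $T+u+v$ the vertices $u$ and $v$ represent the two classes, so exactly one of $w\sim u$ and $w\sim v$ holds. Hence exactly one of $c$ and $\bar c$ is invariant under swapping $w$ and $*$. Moreover, $c(u)$ takes that value if and only if $w\sim v$, that is, if and only if $T-w+u$ is not twisted. Since $T+u$ extends to an edge with positive probability, it follows that $c(u)$ does not depend on the labels involving both $u$ and $w$. This holds for every $w\in T$, so $c(u)$ is determined by $\bxi(T)$ and $\xi_u$. This contradicts~\eqref{eq:twist}, which applies to both $c$ and $\bar c$.
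\end{proof}

\subsection{Links and influences}
From now on the $(k-1)$-sets themselves are red or blue. For a $(k-2)$-set $T$, a vertex $v\notin T$, and $u\in T$, put
\begin{align*}
q&=\PP\big(T+v\text{ is blue}\mid\bxi(T),\xi_v\big)\,,\\
g_u&=\PP\big(T+v\text{ is blue}\mid\bxi(T),\bxi(T-u+v)\big)\,.
\end{align*}
Call $T$ \emph{sure} if $\bxi(T)$ determines the colour of $T+v$, and \emph{mixed} otherwise. By~\eqref{eq:loc} and (S2), we have $d\le q\le1-d$ whenever $T$ is mixed. Moreover, $T$ is mixed with positive probability. Otherwise the colour of a $(k-1)$-set would not depend on the labels involving one of its vertices, and by symmetry it would be constant.

Given $\bxi(T)$ and $\xi_v$, the colour of $T+v$ is a function of the labels $\xi_{A+v}$ with $\varnothing\ne A\subseteq T$. Order $T$ and split these labels into $k-2$ groups according to $u=\min A$. Let $f$ be the indicator that $T+v$ is blue, and let $\EE_u$ denote averaging over the group of $u$. Then $g_u$ is a further average of $\EE_uf$. So for every concave function $\phi$,
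\begin{equation}\label{eq:group}
\EE\big[\phi(\EE_uf)\mid\bxi(T),\xi_v\big]\le\EE\big[\phi(g_u)\mid\bxi(T),\xi_v\big]\,.
\end{equation}

Now let $|U|=k-3$ and condition on $\bxi(U)$. Identify a vertex $a\notin U$ with the point $(\xi_{A+a})_{A\subseteq U}$ of a cube $(\Omega,\mu)$. The \emph{link} of $U$ is the symmetric function $g\colon\Omega^2\to[0,1]$ that gives the probability that $U+a+b$ is blue. Thus $g_u=g(u,v)$ in the link of $T-u$. A \emph{class} $t$ is the set of points $a\in\Omega$ with $\xi_a$ in a given dyadic interval, and $\mu_t$ is $\mu$ conditioned on $t$. Set
\begin{gather*}
q_t(a)=\int g(a,c)\,d\mu_t(c)\,,\qquad
C^{\rm b}_t(a,b)=\int g(a,c)g(b,c)\,d\mu_t(c)\,,\\
C^{\rm r}_t(a,b)=\int\big(1-g(a,c)\big)\big(1-g(b,c)\big)\,d\mu_t(c)\,.
\end{gather*}
Given the points $a,b,c$, the colours of $U+a+b$, $U+a+c$, and $U+b+c$ are independent. Hence~\eqref{eq:loc} and (S2) give, for almost all $a,b$ and every class $t$,
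\begin{equation}\label{eq:link}
g(a,b)>0\ \Longrightarrow\ C^{\rm b}_t(a,b)\ge d
\qquad\text{and}\qquad
g(a,b)<1\ \Longrightarrow\ C^{\rm r}_t(a,b)\ge d\,.
\end{equation}
As the dyadic interval shrinks to $\xi_v$, the value $q_t(a)$ tends to $q$ for $T=U+a$, by Lebesgue's differentiation theorem. We refer to this passage as \emph{refining the classes}.

\begin{proof}[Proof of Proposition~\ref{prop}\,(iii)]
Put $I_u=\EE[g_u(1-g_u)\mid\bxi(T)]$, $I=\sum_{u\in T}I_u$, and $\zeta=\EE[(q-\frac12)^2\mid\bxi(T)]$. The Efron--Stein inequality and~\eqref{eq:group} give $I\ge\frac14-\zeta$. In particular, $\EE I>0$.

In a link, let $0<g(a,b)<1$, and write $z_a=q_t(a)-\frac12$ and $I_t(a)=\int g(a,c)(1-g(a,c))\,d\mu_t(c)$. We have $C^{\rm b}_t-C^{\rm r}_t=z_a+z_b$ and
\[
1-C^{\rm b}_t-C^{\rm r}_t=I_t(a)+I_t(b)+\int\big(g(a,c)-g(b,c)\big)^2d\mu_t(c)\,.
\]
Both implications in~\eqref{eq:link} apply, so
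\[
\eps\ge I_t(a)+I_t(b)+(z_a-z_b)^2+|z_a+z_b|\ge\big(I_t(a)+2z_a^2\big)+\big(I_t(b)+2z_b^2\big)\,.
\]
Average this over a partition into classes and refine the classes. Then multiply by $g(a,b)(1-g(a,b))$ and integrate over $a$, $b$, and $\bxi(U)$. By symmetry we obtain $2\,\EE[I_u(I_u+2\zeta)]\le\eps\,\EE I_u$. On the other hand,
\[
\sum_{u\in T}I_u(I_u+2\zeta)\ge I\Big(\frac I{k-2}+2\zeta\Big)\ge\frac I{4(k-2)}\,.
\]
Hence $\eps\ge\frac1{2(k-2)}$, that is, $d\le\frac12-\frac1{4(k-2)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}\,(iv) for $k=4$]
Suppose $d>2^{-3/2}$ and consider the link of a vertex $u$. By~\eqref{eq:link}, three points sampled from $\mu_t$ span a monochromatic triangle with probability at least $d$. This probability equals $1-3\int q_t(1-q_t)\,d\mu_t$. Since $q_t(1-q_t)\ge d(1-d)$ at every $a$ for which $\{u,a\}$ is mixed, these points have $\mu_t$-measure at most $1/(3d)<1$. Refining the classes, we see that every pair is sure with positive probability, conditionally on the labels of its two vertices.

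As $g$ is symmetric, all sure pairs through $u$ force the same colour, which is a function of $\xi_u$. Any two vertices form a sure pair with positive conditional probability, so this colour is constant, say red. The triple $\{u,a,b\}$ is red whenever $\{a,b\}$ is sure. Therefore $g<1$ almost everywhere, and $C^{\rm r}_t\ge d$ holds for almost all pairs.

Let $m_t(a)=\mu_t\{c\colon g(a,c)>0\}$. We have $\int g(b,c)(1-g(a,c))\,d\mu_t(c)=1-q_t(a)-C^{\rm r}_t(a,b)$, and so
\begin{align*}
d\big(m_t(a)-q_t(a)\big)&\le\int\big(1-g(a,c)\big)C^{\rm b}_t(a,c)\,d\mu_t(c)\\
&=\int g(a,b)\big(1-q_t(a)-C^{\rm r}_t(a,b)\big)\,d\mu_t(b)\le q_t(a)\big(1-q_t(a)-d\big)\,.
\end{align*}
Thus $d\,m_t\le q_t(1-q_t)$. Refine the classes and let $T=\{u,w\}$. Given $\bxi(T)$ and $\xi_v$, each of the events $g_u>0$ and $g_w>0$ has probability at most $q(1-q)/d$. They are independent, as they depend on $\xi_{\{w,v\}}$ and $\xi_{\{u,v\}}$, respectively. Both hold if $T+v$ is blue. So $q=0$ or $q(1-q)^2\ge d^2>1/8$, and in either case $q<1/2$.

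Finally, condition on $\bxi(S)$ and $\xi_v$ for a blue triple $S$. The three events that $S-u+v$ is blue, for $u\in S$, each have probability less than $1/2$, and each remaining label affects at most two of them. By the Cauchy--Schwarz inequality they all hold with probability less than $2^{-3/2}$. This contradicts~\eqref{eq:loc}, since blue triples have positive probability.
\end{proof}

\subsection{An isoperimetric inequality}
To obtain the exact constant for large $k$ we replace the variance by
\[
J(x)=-\hat x\ln\hat x\,,\qquad\text{where }\hat x=\max\{x,1-x\}\,.
\]
This function is concave and $1$-Lipschitz on $[0,1]$. It satisfies $J(x)=J(1-x)$ and $J(x)\le-x\ln x$. The next lemma is a form of Bobkov's criterion~\cite{Bobkov} for half-spaces to be extremal in product spaces. We include a proof.

\begin{lemma}\label{lem:iso}
Let $f$ be a measurable $[0,1]$-valued function on a product of $s$ cubes, and let $\EE_i$ denote averaging over the $i$-th cube. Then $J(\EE f)\le\sum_{i=1}^s\EE J(\EE_if)$.
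\end{lemma}

\begin{proof}
Let $h(y)=e^yJ(e^{-y})$. Then $h(y)=y$ for $0\le y\le\ln2$. For $y>\ln2$ we have $h'(y)=\sum_{i\ge1}e^{-iy}/(i+1)$, which is decreasing and less than $1$. So $h$ is concave with $h(0)=0$, and hence subadditive. This means that
\begin{equation}\label{eq:sub}
J(ab)\le aJ(b)+bJ(a)\qquad\text{for }a,b\in[0,1]\,.
\end{equation}

By induction it suffices to treat $s=2$. By approximation we may assume that $f$ is constant on the cells of an $N\times N$ grid in $[0,1]^2$ and that the row means form a nonincreasing function $\lambda$. Let $\lambda^*(y)$ be the measure of $\{\lambda>y\}$. The integral of the column means over a set of measure $y$ is at most $\int\min\{\lambda,y\}=\int_0^y\lambda^*$, with equality for $y=1$. So $\lambda^*$ majorises the column means. By concavity it is enough to show that
\[
F=\int J(\lambda)+\int J(\lambda^*)\ge J(\EE f)\,.
\]

Write $\lambda=\sum_{i=0}^Nc_i\mathbf 1_{[0,i/N]}$ with $c_i\ge0$ and $\sum c_i=1$. Then $\int J(\lambda^*)=\sum c_iJ(i/N)$, so $F$ is concave in $(c_i)$. Subject to $\int\lambda=\EE f$, it is therefore minimised when at most two $c_i$ are nonzero. In that case there are $a\le b$ and $c$ in $[0,1]$ with
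\[
\EE f=(1-c)a+cb\qquad\text{and}\qquad F=(b-a)J(c)+(1-c)J(a)+cJ(b)\,.
\]
For fixed $c$ and $\EE f$ this is concave in $(a,b)$, so we may assume that $a=b$, $a=0$, or $b=1$. In the first case $F=J(\EE f)$. In the second we apply~\eqref{eq:sub} to $b$ and $c$. In the third we apply it to $1-a$ and $1-c$, whose product is $1-\EE f$.
\end{proof}

\subsection{The link inequality}
The following lemma bounds the influences from above. It holds with equality for the links of the independent sets in Example~\ref{ex} with $j=2$. There $g$ equals $1-\eps$ on $M^2$, for a set $M$ of measure $1/(2-2\eps)$ in every class, and vanishes elsewhere.

\begin{lemma}\label{lem:link}
There is $\eps_0>0$ such that the following holds for $0<\eps\le\eps_0$, $d=(1-\eps)/2$, and $\kappa=-\log_2(1-\eps)$. Let a probability space $(\Omega,\mu)$ be partitioned into finitely many classes $t$ of positive measure, and let $\EE_t$ denote the average with weights $\mu(t)$. If a symmetric measurable function $g\colon\Omega^2\to[0,1]$ satisfies~\eqref{eq:link} for each of these classes, then
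\[
\iint J(g)\,d\mu\,d\mu\le\kappa\,\EE_t\int J(q_t)\,d\mu\,.
\]
\end{lemma}

\begin{proof}
All implied constants are absolute, and $y^+$ and $y^-$ denote the positive and negative parts of $y$. As $g$ is symmetric, the points $a$ with $g(a,\cdot)=0$ almost everywhere and those with $g(a,\cdot)=1$ almost everywhere cannot both have positive measure. The statement is unchanged if we replace $g$ by $1-g$, so we may assume that the latter set is null. Let $M$ be the set of points of neither kind. Then $g$ vanishes outside $M^2$, and we may assume $m=\mu(M)>0$. By~\eqref{eq:link} we have $d\le q_t(a)\le1-d$ on $M$.

From now on $a$ and $b$ range over $M$, and $\EE_a$, $\EE_b$ denote averages over $M$. Put $r=1-g$ on $M^2$ and
\begin{gather*}
m_t=\mu_t(M)\,,\qquad \beta_t=m_t-1+d\,,\qquad \langle a,b\rangle_t=\int_Mr(a,c)r(b,c)\,d\mu_t(c)\,,\\
r_t(a)=m_t-q_t(a)=\int_Mr(a,c)\,d\mu_t(c)\,,\qquad \bar r_t=\EE_ar_t(a)\,,\qquad P_t=\operatorname*{ess\,sup}_a r_t(a)\,.
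\end{gather*}
Then $\beta_t\le r_t(a)\le\beta_t+\eps$, and the second implication in~\eqref{eq:link} becomes
\begin{equation}\label{eq:red}
r(a,b)>0\ \Longrightarrow\ \langle a,b\rangle_t\ge\beta_t\,.
\end{equation}

\smallskip\noindent\emph{Step 1: the deviation from the extremal link.}
Either implication in~\eqref{eq:link} gives $\int g(a,c)(1-g(b,c))\,d\mu_t(c)\le\eps$. Integrate this over $a,b\in M$ and use that $\int g(a,c)\,d\mu(a)\ge d$ for $c\in M$. We get $dm\bar r_t\le\eps m^2$, so $\bar r_t=O(\eps)$. Hence $\beta_t\le O(\eps)$ and $P_t=O(\eps)$. Since also $m_t\ge d$, both $m_t$ and $m$ equal $\frac12+O(\eps)$.

The extremal values of $m_t$, $\bar r_t$, and $\beta_t$ are
\[
m_*=\frac1{2(1-\eps)}\,,\qquad r_*=\eps m_*=m_*-\frac12\,,\qquad \beta_*=\eps^2m_*=m_*-1+d\,.
\]
Note that $m_*-d=2r_*-\beta_*$. Define
\[
u_t=m_t-m_*=\beta_t-\beta_*\,,\qquad x_t=\bar r_t-r_*\,,\qquad w_t=P_t-\bar r_t\ge0\,,
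\]
and set $\Delta_t=|u_t|+|x_t|+w_t$, $\Delta=\EE_t\Delta_t$, and $e_t=\eps(\Delta_t+\Delta)$. We have $\Delta_t=O(\eps)$. Moreover, $q_t(a)-\frac12=u_t+r_*-r_t(a)$. This is at least $z_t=u_t-x_t-w_t$, and the mean of its absolute value is at most $2\Delta_t$. Therefore
\begin{equation}\label{eq:rhs}
\kappa\,\EE_aJ(q_t(a))\ge\kappa J(\tfrac12)-O(e_t)\,.
\end{equation}

\smallskip\noindent\emph{Step 2: upper bounds on $x_t$.}
If $r(a,b)<1$, then $C^{\rm b}_t(a,b)\ge d$. If $r(a,b)>0$, then $C^{\rm b}_t(a,b)=C^{\rm r}_t(a,b)+q_t(a)+q_t(b)-1\ge d+2z_t$. Since $|z_t|\le\Delta_t$, in all cases
\[
m_t-r_t(a)-r_t(b)+\langle a,b\rangle_t=C^{\rm b}_t(a,b)\ge d+2z_t^+\mathbf 1[r(a,b)>0]-2\Delta_tr(a,b)\,.
\]
Average this over $b$. We have $\EE_br(a,b)=O(\eps)$ and
\[
\EE_b\langle a,b\rangle_t\le\frac{P_t\cdot\EE_sP_s}m=\frac{r_*^2}{m_*}+O(e_t)=\beta_*+O(e_t)\,.
\]
With $\pi(a)=\EE_b\mathbf 1[r(a,b)>0]$ this gives
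\[
\big(r_t(a)-r_*\big)+x_t\le u_t-2z_t^+\pi(a)+O(e_t)\,.
\]
Taking the supremum over $a$, we obtain
\begin{equation}\label{eq:one}
2x_t+w_t\le u_t+O(e_t)\,.
\end{equation}
In particular, $2z_t\ge u_t-w_t-O(e_t)$. Averaging over $a$ instead, with $\pi=\EE_a\pi(a)$, we obtain
\begin{equation}\label{eq:two}
2x_t\le u_t-\pi u_t^++w_t+O(e_t)\,.
\end{equation}

\smallskip\noindent\emph{Step 3: higher moments of $r$.}
Let $\nu_t$ be the measure on $M^2$ given by $\int\phi\,d\nu_t=\EE_a\int_M\phi(a,c)\,d\mu_t(c)$. It has mass $m_t$, and $\int r\,d\nu_t=\bar r_t$. Put
\[
N_t=\int r^2\,d\nu_t\,,\qquad Y_t=\int(r-\eps)^2\,d\nu_t\,,\qquad Z_t=\int r(r-\eps)^2\,d\nu_t\,.
\]
By~\eqref{eq:red} and the inequality $2r(a,b)r(a,c)\le r(a,b)^2+r(a,c)^2$,
\[
\beta_tr_t(a)\le\iint_{M^2}r(a,b)r(a,c)r(b,c)\,d\mu_t(b)\,d\mu_t(c)\le P_t\int_Mr(a,b)^2\,d\mu_t(b)\,.
\]
Let $\tau_t=\beta_t^+/P_t\in[0,1]$, with $\tau_t=0$ if $P_t=0$. Then $N_t\ge\tau_t\bar r_t\ge\beta_t-\tau_tw_t$. Since $Y_t=N_t-\beta_*-2\eps x_t+\eps^2u_t$, it follows that
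\begin{equation}\label{eq:three}
Y_t\ge u_t-\tau_tw_t-O(e_t)\,.
\end{equation}
Suppose $\tau_t\ge\frac12$. Then $\bar r_t\ge\beta_t\ge P_t/2$, so $\bar r_t\ge w_t$. Jensen's inequality for the measure $r\,d\nu_t$ gives $Z_t\ge\bar r_t(N_t/\bar r_t-\eps)^2\ge w_t/9$. So for every value of $\tau_t$,
\begin{equation}\label{eq:four}
(1-\tau_t)w_t+Z_t/3\ge w_t/27\,.
\end{equation}

\smallskip\noindent\emph{Step 4: expanding $J$.}
We have $J(g)\le\psi(r)$, where $\psi(r)=-(1-r)\ln(1-r)$. As $\psi''(r)\le-1-r$, the function $\psi(r)+r^2/2+r^3/6$ is concave. Comparing it with its tangent at $\eps$ gives
\[
\psi(r)\le\psi(\eps)+\psi'(\eps)(r-\eps)-\tfrac12(r-\eps)^2-\tfrac16r(r-\eps)^2\,.
\]
Here $\psi'(\eps)=1+O(\eps)$ and $m_*\psi(\eps)=\kappa J(\frac12)$, while $\int(r-\eps)\,d\nu_t=x_t-\eps u_t$. Together with~\eqref{eq:rhs} this yields
\begin{equation}\label{eq:goal}
\int J(g)\,d\nu_t-\kappa\,\EE_aJ(q_t(a))\le-\tfrac12\Gamma_t+O(e_t)\,,
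\qquad\text{where }\Gamma_t=Y_t+\tfrac13Z_t-2x_t+Ce_t\,.
\end{equation}
We choose the absolute constant $C$ so large that, by~\eqref{eq:one} and~\eqref{eq:three},
\begin{equation}\label{eq:gamma}
\Gamma_t\ge(1-\tau_t)w_t+Z_t/3+e_t\,.
\end{equation}
The lemma asserts that $\EE_t$ of the left side of~\eqref{eq:goal} is at most $0$. Since $\EE_te_t=2\eps\Delta$, it suffices to show that $\Gamma=\EE_t\Gamma_t$ satisfies $\Gamma=\Omega(\eps^{2/3}\Delta)$.

\smallskip\noindent\emph{Step 5: the gain exceeds the error.}
By~\eqref{eq:four} and~\eqref{eq:gamma}, each of $w_t$, $Z_t$, and $e_t$ is $O(\Gamma_t)$. By the definition of $\Gamma_t$ we have $2x_t^-\le\Gamma_t$. From~\eqref{eq:two} and~\eqref{eq:three} we get $\Gamma_t\ge\pi u_t^+-2w_t-O(e_t)$, so $\pi u_t^+=O(\Gamma_t)$. Finally, \eqref{eq:one} gives $2x_t^+\le u_t^++O(e_t)$ and $u_t^-\le2x_t^-+O(e_t)$. Altogether $\pi\Delta_t=O(\Gamma_t)$, which settles the case $\pi\ge\eps^{2/3}$.

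Let $\pi<\eps^{2/3}$ and put $\bar r=\EE_t\bar r_t$. If $\bar r\le r_*/2$, then $\Gamma\ge2\,\EE_tx_t^-\ge r_*=\Omega(\Delta)$. Otherwise $\bar r\ge\eps/4$. The set $\{r>0\}$ has measure at most $\pi$ under $\EE_t\nu_t$, so $\EE_tN_t\ge\bar r^2/\pi$ by the Cauchy--Schwarz inequality. Jensen's inequality now gives
\[
\EE_tZ_t\ge\bar r\Big(\frac{\bar r}\pi-\eps\Big)^2=\Omega(\eps^{5/3})=\Omega(\eps^{2/3}\Delta)\,.
\]
As $\EE_tZ_t=O(\Gamma)$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}\,(iv) for large $k$]
Let $k$ be so large that $1-2^{-1/(k-2)}\le\eps_0$, and suppose $d>2^{-(k-1)/(k-2)}$. Then $\eps\le\eps_0$ and $\kappa=-\log_2(2d)<1/(k-2)$. Apply Lemma~\ref{lem:iso} to the indicator $f$, conditionally on $\bxi(T)$ and $\xi_v$. With~\eqref{eq:group} and symmetry this gives
\[
\EE J(q)\le(k-2)\,\EE J(g_u)\,.
\]
Apply Lemma~\ref{lem:link} to the link of $T-u$, refine the classes, and integrate over $\bxi(T-u)$. This gives
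\[
\EE J(g_u)\le\kappa\,\EE J(q)\,.
\]
Hence $\EE J(q)=0$. But $T$ is mixed with positive probability, and then $d\le q\le1-d$. This contradiction finishes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:end}

\subsection{The remaining uniformities}
The size of $k$ matters only in Lemma~\ref{lem:link}, and we have not tried to optimise $\eps_0$. If that lemma holds with $\eps_0=1-2^{-1/3}$, then the following problem has a positive answer.

\begin{problem}
Is $\ham(\cL_k)=2^{-(k-1)/(k-2)}$ for every $k\ge5$?
\end{problem}

\subsection{Intermediate notions}
For $1\le j\le k-2$ let $\cQ_{k,j}=[k]^{(j)}\cup\{\{2,\dots,k\}\}$. These notions interpolate between $\cL_k$ and $\cM_k$. Consider Example~\ref{ex} for a random $(j+1)$-graph with $(1-p)^{\binom{k-1}j}=1/2$. A blue set extends to an edge with probability $1/2$. A red set $S$ containing an edge $e$ of $G$ extends unless the link of $v$ in $S-u$ is empty for some $u\in e$. A union bound and Lemma~\ref{lem:ex} give
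\[
\ham(\cQ_{k,j})\ge\frac12-\frac{j+1}2\big(2^{j/(k-1)}-1\big)\,.
\]
Together with Corollary~\ref{cor}, this shows that the threshold tends to $1/2$ whenever $j=o(\sqrt k)$. For $j=k-2$ it is exponentially small.

\begin{problem}
Determine $\ham(\cQ_{k,j})$ for $1<j<k-2$. How fast must $j$ grow with $k$ for it to tend to $0$?
\end{problem}

\end{document}
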